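\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathrm V}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{ZC}{Zassenhaus Conjecture}
\newtheorem*{SP}{Sehgal's Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Extremal Counterexamples to the First Zassenhaus Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisele and Margolis found a metabelian group of order $101\,888\,640$ which violates the first Zassenhaus conjecture. We determine how badly the conjecture can fail. Among groups of order at most $X$, the largest number of rational conjugacy classes of torsion units is $\exp(X^{1/2+o(1)})$, and metabelian groups attain this. The largest partial augmentation of a torsion unit is $X^{1/2+o(1)}$ in general and $X^{1/4+o(1)}$ for metabelian groups. We also give a metabelian counterexample of order $67\,392$, with a unit of order $6$, and prove that it is the unique smallest metabelian group for which Sehgal's Problem has a negative answer.
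\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ let $\V(\Z G)$ be the group of units of augmentation one in $\Z G$. By a \emph{torsion unit} we mean an element of finite order in this group. Two units are \emph{rationally conjugate} if they are conjugate by a unit of $\Q G$.

\begin{ZC}
Every torsion unit of $\Z G$ is rationally conjugate to an element of $G$.
\end{ZC}

This holds for nilpotent groups \cite{Wei}, for cyclic-by-abelian groups \cite{CMR} and for groups of order below $144$ \cite{BHK}. One special case has received particular attention \cite[Problem 35]{Seh}. For $N\trianglelefteq G$ let $\V(\Z G,N)$ consist of the units which map to $1$ in $\Z[G/N]$.

\begin{SP}
If $N$ is a nilpotent normal subgroup of $G$, is every torsion unit in $\V(\Z G,N)$ rationally conjugate to an element of $G$?
\end{SP}

Margolis and del R\'io derived inequalities for such units from work of Cliff and Weiss \cite{CW,MR1}, and used them to single out candidates for a negative answer \cite{MR2}. Eisele and Margolis \cite{EM} then proved that some of these candidates do give a negative answer, which refuted the conjecture. Their Theorem~A provides a metabelian group of order $2^7\cdot3^2\cdot5\cdot7^2\cdot19^2$ and a unit of order $133$. Their Theorem~B says that one metabelian group can have arbitrarily many rational classes of offending units. We sharpen both theorems.

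To describe our small group, put $R_0=\F_4[t]/(t^2)\times\F_{27}$. For $a\in\F_4^\times$ and $b\in\F_4$ let $\psi_2(a(1+bt))$ be $1$ if $b\in\F_2$ and $-1$ otherwise. Let $\psi_3$ be the quadratic character of $\F_{27}^\times$. The group
$$A_0=\{(x,y)\in R_0^\times \mid \psi_2(x)=\psi_3(y)\}$$
has order $156$ and acts on the additive group of $R_0$ by multiplication. Set $G_0=R_0\rtimes A_0$.

\begin{thmA}
The metabelian group $G_0$ has order $2^6\cdot3^4\cdot13=67\,392$, and $\V(\Z G_0,R_0)$ contains a unit of order $6$ which is not rationally conjugate to an element of $G_0$. Up to isomorphism, $G_0$ is the only metabelian group of order at most $67\,392$ for which Sehgal's Problem has a negative answer.
\end{thmA}

The \emph{partial augmentation} $\eps_g(u)$ is the sum of the coefficients of $u$ over the conjugacy class $g^G$. As $G$ ranges over the groups of order at most $X$, let $\nu(X)$ be the largest number of rational conjugacy classes of torsion units in $\Z G$, and let $\mu(X)$ be the largest value of $|\eps_g(u)|$ for a torsion unit $u$. Define $\nu_{\rm met}$ and $\mu_{\rm met}$ in the same way using only metabelian groups. The conjecture would have given $\nu(X)\le X$ and $\mu(X)=1$.

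\begin{thmB}
As $X\to\infty$ we have
$$\log\nu(X)=X^{1/2+o(1)},\qquad \log\nu_{\rm met}(X)=X^{1/2+o(1)},$$
$$\mu(X)=X^{1/2+o(1)},\qquad \mu_{\rm met}(X)=X^{1/4+o(1)}.$$
All four lower bounds are attained by groups of odd order and derived length at most three.
\end{thmB}

The upper bounds follow quickly from an inequality of Hales, Luthar and Passi \cite{HLP}, which includes $|\eps_g(u)|\le|g^G|^{1/2}$. Theorem~B shows that this exponent cannot be lowered. For comparison, \cite[Corollary 7.3]{EM} yields partial augmentations of the order of $X^{1/16}$.

The proofs run as follows.
\begin{enumerate}
\item Section~\ref{sec:double} recalls how units correspond to modules, and adapts the local-global argument of \cite{EM}.
\item Section~\ref{sec:perturb} gives a new way to construct units. We start from a group element whose double action module has many projective summands, and use these summands to absorb the negative part of a virtual module.
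\item Section~\ref{sec:large} applies this to suitable $p$-groups and proves Theorem~B.
\item Section~\ref{sec:rings} translates Sehgal's Problem for metabelian groups into a question about finite commutative rings. Section~\ref{sec:small} answers that question for small rings, without a computer, and proves Theorem~A.
\end{enumerate}

We do not determine the least order of a counterexample to the Zassenhaus conjecture itself, even among metabelian groups. The minimality in Theorem~A concerns Sehgal's Problem, which covers all units constructed in \cite{EM}. The units used for Theorem~B show that metabelian groups also have counterexamples of another kind.

\medskip\noindent\textbf{Notation and basic definitions.}
We write $\Z_p$ and $\Q_p$ for the $p$-adic integers and numbers, and $\Irr(G)$ for the set of irreducible complex characters. A finite nilpotent group or finite commutative ring $H$ is the product $H_p\times H_{p'}$ of its $p$-part and its $p'$-part. For $a=\sum a(g)g\in\Z G$ and $j\in\Z$ we put $a^{(j)}=\sum a(g)g^j$. Results from \cite{EM,MR1,MR2} are numbered as in the arXiv versions.

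\section{Double action formalism and a local-global principle}\label{sec:double}

Let $U=\langle c\rangle$ be cyclic of order $n$, and let $O$ be one of $\Z,\Q,\Z_p,\Q_p$. For $u\in OG$ with $u^n=1$, the \emph{double action module} $M_u$ is $OG$ with the action of $U\times G$ given by $(c^j,g)\cdot y=u^jyg^{-1}$. Its character is
\begin{equation}\label{eq:theta}
\theta_u(c^j,g)=|C_G(g)|\,\eps_g(u^j)=\sum_{\chi\in\Irr(G)}\chi(u^j)\overline{\chi(g)}.
\end{equation}
We use the following standard facts, for which see \cite[Sections 2 and 3]{EM}.
\begin{itemize}
\item An $O[U\times G]$-module which is free of rank one over $OG$ is isomorphic to some $M_u$. Moreover $M_u\cong M_v$ if and only if $u$ and $v$ are conjugate in $OG$.
\item A projective $\Z_pG$-lattice is determined by its character.
\item A character which is a difference of characters of rational modules is afforded by a rational module.
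\end{itemize}

The next lemma is the argument of \cite[Section 6]{EM}, modified to leave some simple components untouched.

\begin{lemma}\label{lem:global}
Let $G$ have odd order, let $v\in\Q G$ satisfy $v^n=1$, and let $z$ be a central idempotent of $\Q G$. Assume that
\begin{enumerate}
\item $v$ has the eigenvalue $1$ in every irreducible representation which annihilates $z$;
\item for every prime $p$ there is $u_p\in\Z_pG$ with $u_p^n=1$, $\theta_{u_p}=\theta_v$ and $zu_p=zv$.
\end{enumerate}
Then $v$ is rationally conjugate to an element of $\Z G$.
\end{lemma}

\begin{proof}
By (2) there are units $\alpha_p\in\Q_pG$ with $z\alpha_p=z$ and $\alpha_p^{-1}v\alpha_p\in\Z_pG$. We take $\alpha_p=1$ whenever $v\in\Z_pG$, which holds for almost all $p$.

By (1) the idempotent $e=(1-z)\frac1n\sum_{j=1}^n v^j$ is non-zero in every simple component of $(1-z)\Q G$. If $w$ is a unit of $e\Q_pGe$, then $w+1-e$ commutes with $v$. Reduced norms over $p$-adic fields are surjective \cite[Theorem 7.45]{CR}. So, after multiplying $\alpha_p$ on the left by such an element, we may assume that it has reduced norm one.

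As $|G|$ is odd, no component of $\Q G$ is a quaternion algebra. Strong approximation for the elements of reduced norm one \cite[Theorem 51.13]{CR} therefore gives a unit $\alpha\in\Q G$ with $\alpha\in\alpha_p(\Z_pG)^\times$ for all $p$. Then $\alpha^{-1}v\alpha$ lies in every $\Z_pG$, and hence in $\Z G$.
\end{proof}

\section{Perturbing a group element}\label{sec:perturb}

Fix an odd squarefree number $n$ and two distinct prime divisors $r_1,r_2$ of $n$. Consider the metabelian group
$$\Gamma=C_{r_1r_2}\wr C_n=(K_1\times K_2)\rtimes\langle\gamma\rangle,$$
where $K_i$ is a product of $n$ copies of $C_{r_i}$, permuted cyclically by $\gamma$.

Let $e_i'\in\Q K_i$ be the idempotent belonging to the non-trivial characters of $K_i$ which are trivial on all factors except the first. Its $n$ conjugates under $\langle\gamma\rangle$ are orthogonal, and their sum $e_i$ is a central idempotent of $\Q\Gamma$. Put
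$$d=|K_1||K_2|\,e_1e_2\in\Z[K_1\times K_2],\qquad \ell=\sum_g|d(g)|,\qquad \kappa=\frac1{2n^2\ell}.$$
The element $d$ has augmentation zero, and $\eps_1(d)=n^2(r_1-1)(r_2-1)$. We have $d^{(j)}=d$ if $j$ is prime to $r_1r_2$, and $d^{(j)}=0$ otherwise. Hence
\begin{equation}\label{eq:d}
e_i\,d^{(j)}=d^{(j)}\qquad\text{for } i=1,2\text{ and all }j.
\end{equation}

\begin{thm}\label{thm:perturb}
Let $H=\prod_{p\mid n}H_p$ be a nilpotent group, and let $\delta\in\Z H$ be supported on elements of order dividing $n$. For $x\in H_p$ write $\delta_x=\sum_{y\in H_{p'}}\delta(xy)y$. Assume that
\begin{equation}\label{eq:small}
\sum_{x\in H_p}\bigl|\chi\bigl(\delta_x^{(j)}\bigr)\bigr|\le\kappa\,\chi(1)
\qquad\text{for all } p\mid n,\ j\in\Z,\ \chi\in\Irr(H_{p'}).
\end{equation}
Then for $G=\Gamma\times H$ there is a torsion unit $u\in\Z G$ of order $n$ with the same partial augmentations as $\gamma+d\delta$. In particular $\eps_h(u)=\eps_1(d)\,\eps_h(\delta)$ for $h\in H$.
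\end{thm}

\begin{proof}
Define a virtual character of $U\times G$ by
$$\theta=\theta_\gamma+\sum_{g,h}d(g)\delta(h)\,\theta_{gh}.$$
Its restriction to $G$ is the regular character, because $d$ has augmentation zero. Fix a prime $p\mid n$ and an index $i$ with $r_i\ne p$. Put $O=\Z_p$, $e=e_i$ and $e'=e'_i$, so that $e,e'\in O\Gamma$. We first realise $\theta$ over $O$. In all tensor products $U$ acts diagonally.

\emph{Step 1: a virtual lattice.}
For $x\in H_p$ consider the virtual character $\sum_y\delta(xy)\theta_y$ of $U\times H_{p'}$. Write it as the difference of the characters of two $O$-lattices $Y_x^+$ and $Y_x^-$ with no common irreducible constituent. By \eqref{eq:theta}, its coefficient at $\xi\otimes\overline\chi$, where $\xi\in\Irr(U)$, is
$$\frac1n\sum_{j=1}^n\xi(c)^{-j}\chi\bigl(\delta_x^{(j)}\bigr).$$
Put $Y=\bigoplus_x(Y_x^+\oplus Y_x^-)$. Summing absolute values over $\xi$ and $x$ and using \eqref{eq:small}, we see that $\overline\chi$ has multiplicity at most $n\kappa\chi(1)$ in $Y|_{H_{p'}}$. As $p\nmid|H_{p'}|$, it follows that
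\begin{equation}\label{eq:Y}
(Y|_{H_{p'}})^{\oplus2n\ell}\ \text{ is a direct summand of }\ OH_{p'}.
\end{equation}

By \eqref{eq:d} the virtual $O[U\times\Gamma]$-lattice $\sum_gd(g)(1-e)M_g$ has character zero. Therefore $\theta-\theta_\gamma$ is the character of
$$\sum_{g\in K_1\times K_2}\ \sum_{x\in H_p}d(g)\cdot eM_g\otimes M_x\otimes(Y_x^+-Y_x^-),$$
where $M_g$ is formed in $O\Gamma$ and $M_x$ in $OH_p$. Collect the terms by sign and write this as $W^+-W^-$. Both lattices are projective over $OG$ and are annihilated by $1-e$.

\emph{Step 2: removing the negative part.}
Since $eO\Gamma\cong(e'O\Gamma)^{\oplus n}$ as a $\Gamma$-module, we have
$$(W^+\oplus W^-)|_G\cong e'O\Gamma\otimes OH_p\otimes(Y|_{H_{p'}})^{\oplus n\ell}.$$
By \eqref{eq:Y}, the sum of two copies of $W^-|_G$ is a direct summand of $e'OG$. Hence $e'OG\cong W^-|_G\oplus Q$, where $Q$ is projective and involves every irreducible constituent of $eOG$.

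Now form $M_\gamma$ in $OG$. Its summand $eM_\gamma=\bigoplus_{j=1}^n\gamma^je'OG$ is induced from the $G$-module $e'OG$. The module induced from $W^-|_G$ is $OU\otimes W^-$. Thus
$$eM_\gamma\cong(OU\otimes W^-)\oplus(OU\otimes Q).$$
Let $I$ be the augmentation ideal of $OU$, and define
$$L=(1-e)M_\gamma\oplus(OU\otimes Q)\oplus(I\otimes W^-)\oplus W^+.$$
Replacing $OU$ by $I$ subtracts the character of $W^-$, so $L$ has character $\theta$. Also $L|_G$ is projective with the regular character, and is therefore free of rank one. As $(1-e)L=(1-e)M_\gamma$, we obtain $L\cong M_{u_p}$ for some $u_p\in\Z_pG$ with $(1-e)u_p=(1-e)\gamma$. The summand $OU\otimes Q$ shows that $u_p$ has the eigenvalue $1$ in every irreducible representation which does not annihilate $e$.

\emph{Step 3: passing to $\Z$.}
We now know that $\theta$ is a character, so $\theta=\theta_v$ for some $v\in\Q G$ with $v^n=1$. Put $z=(1-e_1)(1-e_2)$. By \eqref{eq:d} we may choose $v$ with $zv=z\gamma$.

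Step 2, applied with $(p,i)=(r_2,1)$ and $(p,i)=(r_1,2)$, gives condition (1) of Lemma~\ref{lem:global}. It also gives condition (2) for $p\mid n$. If $p\nmid n$, then $\Z_pG$ is a maximal order and contains $z$. All maximal orders of $(1-z)\Q_pG$ are conjugate, so $(1-z)v$ can be conjugated into $(1-z)\Z_pG$, and (2) holds again.

Hence there is $u\in\Z G$ with $u^n=1$ and $\theta_u=\theta$. By \eqref{eq:theta} it has the stated partial augmentations. Its image in $\Z\langle\gamma\rangle$ is $\gamma$, so it has augmentation one and order $n$.
\end{proof}

\section{Many units and large partial augmentations}\label{sec:large}

The constant $\kappa$ does not depend on $H$. We can therefore let $H$ grow, and we use two families of $p$-groups for this. The first rests on the well-known formula for the absolute value of the Weil character \cite{How}.

\begin{lemma}\label{lem:P}
Let $p$ be an odd prime and $T\ge1$. There is a $p$-group $P$ with non-conjugate elements $x,x'$ of order $p$ such that $\Delta=x-x'$ satisfies
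$$|\chi(\Delta^{(j)})|\le\chi(1)/T\qquad\text{for all }\chi\in\Irr(P),\ j\in\Z.$$
One can take $P$ metabelian of order $O_p(T^4)$, or of derived length at most three and order $O_p(T^{2p/(p-1)})$.
\end{lemma}

\begin{proof}
Let $V$ be a symplectic space over $\F_p$. Let $E=V\times\F_p$ be the extraspecial group with product $(v,s)(v',s')=(v+v',s+s'+\langle v,v'\rangle)$. An element $x\in\operatorname{Sp}(V)$ of order $p$ acts on the first coordinate. Put $P=E\rtimes\langle x\rangle$, $z=(0,1)$ and $x'=xz$.

If $p\mid j$ or $z\in\Ker\chi$, then $\chi(\Delta^{(j)})=0$. Otherwise $\chi$ extends a faithful irreducible character of $E$, of degree $|V|^{1/2}$, because that character is $P$-invariant and $P/E$ is cyclic. The matrices representing the elements $(v,0)$ form a basis of the full matrix algebra, and conjugation by $x^j$ permutes them. Hence $|\chi(x^j)|^2=|C_V(x)|$. In particular $\chi(x)\neq\chi(x')$, so $x$ and $x'$ are not conjugate, and
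$$|\chi(\Delta^{(j)})|\le2\,[V:C_V(x)]^{-1/2}\chi(1).$$

For the first assertion take $V=\F_p^m\oplus\F_p^m$ with the standard form and $x(a,b)=(a,a+b)$. Then $[V:C_V(x)]=|V|^{1/2}$, and $P'$ lies in the abelian group $(0\oplus\F_p^m)\times\F_p$. For the second let $x$ permute $p$ isometric orthogonal summands of $V$ cyclically, so that $[V:C_V(x)]=|V|^{(p-1)/p}$. In each case choose the least dimension which gives the required inequality.
\end{proof}

The second family is an analogue for odd primes of Higman's Suzuki $2$-groups \cite{Hig}.

\begin{lemma}\label{lem:S}
Let $F$ be a finite field of odd characteristic $p$. There is a group $S$ of order $|F|^2$, exponent $p$ and class at most two, with pairwise non-conjugate elements $y_a,y_a'$ $(a\in F^\times)$, such that the differences $\Lambda_a=y_a-y_a'$ satisfy
$$\sum_{a\in F^\times}|\chi(\Lambda_a^{(j)})|\le2p^2\chi(1)\qquad\text{for all }\chi\in\Irr(S),\ j\in\Z.$$
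\end{lemma}

\begin{proof}
Give $S=F\times F$ the product $(a,s)(b,s')=(a+b,s+s'+ab^p-a^pb)$. For $a\ne0$ the $\F_p$-linear map $b\mapsto ab^p-a^pb$ has kernel $\F_pa$, so its image $I_a$ is a hyperplane. The conjugacy class of $(a,s)$ is $\{a\}\times(s+I_a)$. Put $y_a=(a,0)$ and $y_a'=(a,s_a)$ with $s_a\notin I_a$.

Let $\chi$ lie over the character $s\mapsto\exp(2\pi i\Tr(ws)/p)$ of the central subgroup $0\times F$. Suppose that $\chi(\Lambda_a^{(j)})\ne0$. Then $p\nmid j$ and $w\ne0$. Moreover $\chi(y_a^j)\neq0$, which forces $\Tr(wI_a)=0$. The last condition says that $wa=w^pa^{p^2}$, and this equation has at most $p^2$ solutions $a$.
\end{proof}

We also need an elementary observation, which will be used again in the next section.

\begin{lemma}\label{lem:quot}
Let $G$ be metabelian, $g\in G$ and $L=[g,G']$. Then $L$ is normal in $G$, the group $\langle G',g\rangle/L$ is abelian, and the map $\Z G\to\Z[G/L]$ preserves the partial augmentation at $g$.
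\end{lemma}

\begin{proof}
Since $G'$ and $G/G'$ are abelian, $h\mapsto[g,h]$ is a $G$-equivariant endomorphism of $G'$. Its image is $L$. So $L$ is normal and $gL=g^{G'}$, whence $g^G$ is a union of cosets of $L$. Finally $g$ centralises $G'/L$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We begin with the upper bounds. For a torsion unit $u$ we have $|\chi(u)|\le\chi(1)$, and column orthogonality gives the inequality of \cite{HLP}:
\begin{equation}\label{eq:HLP}
\sum_{g^G}\frac{\eps_g(u)^2}{|g^G|}=\frac1{|G|}\sum_{\chi\in\Irr(G)}|\chi(u)|^2\le1.
\end{equation}
Thus $\mu(X)\le X^{1/2}$. If $G$ is metabelian, Lemma~\ref{lem:quot} lets us assume that $g$ centralises $G'$. Then $|g^G|\le\min(|G'|,[G:G'])\le|G|^{1/2}$, so $\mu_{\rm met}(X)\le X^{1/4}$.

By \eqref{eq:HLP} and the Cauchy--Schwarz inequality, $\sum_{g^G}|\eps_g(u)|\le|G|^{1/2}$. This leaves at most $(2|G|+1)^{|G|^{1/2}}$ possible vectors of partial augmentations. The order of $u$ divides $|G|$, and the rational class of $u$ is determined by the partial augmentations of the powers $u^j$ with $j$ dividing $|G|$ \cite{MRSW,Seh}. There are $|G|^{o(1)}$ such $j$. Hence $\log\nu(X)\le X^{1/2+o(1)}$.

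For the lower bounds fix $k\ge2$, and let $n$ be a product of $k$ distinct primes greater than $k$. Let $T$ be a large real number. Implied constants may depend on $n$.

First let $H_p$ and $\Delta_p$ be given by Lemma~\ref{lem:P} with parameter $T$, and put
$$\delta=m\prod_{p\mid n}\Delta_p,\qquad m=\lfloor\kappa T^{k-1}/2\rfloor.$$
The left side of \eqref{eq:small} is at most $2mT^{1-k}\chi(1)$. So Theorem~\ref{thm:perturb} gives a torsion unit with a partial augmentation of size at least $m$. The two choices in Lemma~\ref{lem:P} give a metabelian group of order $O(T^{4k})$ and a group of order $O(T^{2k+2})$ and derived length at most three. Consequently
$$\mu_{\rm met}(X)\gg X^{(k-1)/(4k)},\qquad\mu(X)\gg X^{(k-1)/(2k+2)}.$$

Next let $H_p=P_p\times S_p$. Here $P_p$ is the metabelian group of Lemma~\ref{lem:P} with parameter $T^{3/k}$. The group $S_p$ comes from Lemma~\ref{lem:S}, for a field $F_p$ of characteristic $p$ with $T\le|F_p|\le pT$. For any subset $\Omega\subseteq\prod_{p\mid n}F_p^\times$ put
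$$\delta_\Omega=\sum_{(a_p)\in\Omega}\ \prod_{p\mid n}\Delta_p\Lambda_{a_p}.$$
Each $\Delta_p\Lambda_{a_p}$ has four terms. By the two lemmas, the left side of \eqref{eq:small} is at most
$$4|F_p|\prod_{q\mid n,\ q\ne p}\bigl(2q^2T^{-3/k}\bigr)\,\chi(1)=O(T^{-1/2})\,\chi(1).$$
For large $T$, Theorem~\ref{thm:perturb} therefore applies to every $\Omega$. Distinct subsets give distinct partial augmentations, so we obtain at least $2^{(T-1)^k}$ rational classes. The group $\Gamma\times H$ is metabelian of order $O(T^{2k+12})$. Hence
$$\log\nu(X)\ge\log\nu_{\rm met}(X)\gg X^{k/(2k+12)}.$$
Since $k$ was arbitrary, the theorem follows.
\end{proof}

\section{Metabelian groups and finite rings}\label{sec:rings}

All rings from now on are finite and commutative. A \emph{character} of a ring is a linear character $\lambda$ of its additive group, and a \emph{fibre} is a set of the form $\lambda^{-1}(\zeta)$. Multiplication by a unit permutes the fibres. In a product of rings of coprime orders, a product of fibres is a fibre. The following definition is a version for rings of the conditions studied in \cite{MR2}.

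\begin{defi}
A \emph{datum} $(R,A,f)$ consists of a ring $R$, a subgroup $A\le R^\times$ and a function $f\colon R\to\Z$. We require that $f$ vanishes outside $R^\times$, is constant on the cosets of $A$, has total sum $|A|$, and satisfies
\begin{equation}\label{eq:CW}
\sum_{y\in\Phi}f(x,y)\ge0
\end{equation}
for every prime $p$ dividing $|R|$, every $x\in R_p$ and every fibre $\Phi$ of $R_{p'}$. The \emph{size} of the datum is $|R||A|$. It is \emph{negative} if $f$ takes a negative value.
\end{defi}

We write $B_p$ and $A^{(p)}$ for the image and the kernel of $A\to R_p^\times$, and put $B=\prod_pB_p$.

\begin{prop}\label{prop:necessary}
If Sehgal's Problem has a negative answer for a metabelian group $G$, then there is a negative datum $(R,A,f)$ of size at most $|G|$. If its size equals $|G|$, then $G$ is an extension of the $A$-module $R$ by $A$.
\end{prop}

\begin{proof}
Let $N$ be a nilpotent normal subgroup and $u\in\V(\Z G,N)$ a torsion unit. We use two known results.
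\begin{enumerate}
\item[(i)] If $\eps_g(u)\neq0$ and $\eps_h(u)\ne0$, then $g,h\in N$, and the $p$-parts of $g$ and $h$ are conjugate in $G$ for every $p$. This is due to Hertweck, see \cite[Theorem 2.1]{MR1}.
\item[(ii)] If $N$ is abelian, $K\le N_{p'}$ has cyclic quotient and $g\in N$, then $\sum_{h\in gK}|C_G(h)|\eps_h(u)\ge0$ \cite[Proposition 1.1]{MR1}.
\end{enumerate}
Suppose that $u$ is not rationally conjugate to a group element. By \cite[Theorem 2.5]{MRSW}, after replacing $u$ by a power, $\eps_g(u)<0$ for some $g$. By (i), $u$ maps to $gG'$ in $\Z[G/G']$. Factor out $[g,G']$ and replace $N$ by the image of $\langle G',g\rangle$. By Lemma~\ref{lem:quot} we may thus assume that $N$ and $G/N$ are abelian.

Let $R$ be the quotient of $\Z[G/N]$ by the annihilator of $g\in N$. Identify it with the submodule of $N$ generated by $g$, so that $1\in R$ corresponds to $g$. Let $A$ be the image of $G$ in $R^\times$, and put $f(r)=\eps_r(u)$.

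By (i), all non-zero partial augmentations of $u$ occur in $B$. The elements of $B$ have a common centraliser, of index $|A|$ in $G$. So $f$ has sum $|A|$. Since characters of $R_{p'}$ extend to $N_{p'}$, (ii) gives \eqref{eq:CW}. Finally $|R||A|\le|N|[G:N]$. If the size is the order of the original group, then nothing was factored out, $R=N$ and $A=G/N$.
\end{proof}

In the opposite direction we use the existence theorem of Eisele and Margolis.

\begin{prop}\label{prop:sufficient}
Let $(R,A,f)$ be a datum and $G=R\rtimes A$. Suppose that no orbit of $A$ on the characters of $R$ has length two, and that $\sum_{r\in\Ker\lambda}f(r)\ne0$ for every character $\lambda$ of $R$. Then $\V(\Z G,R)$ contains a unit whose order is the additive exponent of $R$, and whose partial augmentations are given by $f$ on $R$ and vanish elsewhere.
\end{prop}

\begin{proof}
This is a special case of \cite[Theorem 6.2]{EM}, whose hypotheses (C.1)--(C.5) we check.

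The values of $f$ on the conjugacy classes sum to one, which is (C.1). Every unit of $R$ has centraliser $R$ in $G$, which gives (C.2). By \cite[Remark 5.2 and Lemma 5.11]{EM}, (C.3) is equivalent to \eqref{eq:CW}.

Each $\eta\in\Irr(G)$ restricts to $R$ as the sum over the $A$-orbit of some $\lambda$. Thus $G$ has no irreducible character of degree two, which implies the Eichler condition (C.4). Condition (C.5) asks that the prescribed multiplicity of the eigenvalue $1$ in each $\eta$ is non-zero. This multiplicity is $\eta(1)|A|^{-1}\sum_{r\in\Ker\lambda}f(r)$.

The resulting unit maps to $1$ in $\Z A$, as $A$ is abelian and the partial augmentations vanish outside $R$.
\end{proof}

\begin{lemma}\label{lem:parseval}
Let $(R,A,f)$ be a datum with $f(1)\ne0$, let $p$ divide $|R|$, and put $\sigma=\sum_{bA\in B/A}f(b)^2$.
\begin{enumerate}
\item The function $f$ vanishes outside $B$, and $f(x,\cdot)$ has sum $|A^{(p)}|$ for every $x\in B_p$.
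\item We have $\sigma\le|A^{(p)}|$. If equality holds, then each sum \eqref{eq:CW} for this $p$ is $0$ or $|A^{(p)}|$, and $|A^{(p)}|$ divides $|R_{p'}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(x)=\sum_yf(x,y)$ on $R_p^\times$ is non-negative, divisible by $|A^{(p)}|$ and constant on the cosets of $B_p$. Its sum is $|B_p||A^{(p)}|$. So it equals $|A^{(p)}|$ on one coset and vanishes elsewhere. By \eqref{eq:CW}, the Fourier transform $\widehat f_x(\lambda)=\sum_yf(x,y)\lambda(y)$ is a sum of $F(x)$ roots of unity. Hence $F(x)=0$ forces $f(x,\cdot)=0$. As $f(1)\neq0$, the distinguished coset is $B_p$. This holds for every $p$, and (1) follows.

Let $x\in B_p$. Each coset of $A$ in $B$ has $|A^{(p)}|$ elements with $p$-coordinate $x$. By Parseval's identity the mean of $|\widehat f_x|^2$ is $|A^{(p)}|\sigma$, and this is at most $|A^{(p)}|^2$. If equality holds, each $\lambda$ has only one fibre with non-zero sum, so $\widehat f_x(\lambda)/|A^{(p)}|$ is a root of unity. By Fourier inversion, $|A^{(p)}|$ then divides $|R_{p'}|f(x,y)$ for all $y$. The values of $f$ on $B/A$ sum to one, so $|A^{(p)}|$ divides $|R_{p'}|$.
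\end{proof}

\section{The counterexample of order $67\,392$}\label{sec:small}

\begin{prop}\label{prop:example}
There is a unit of order $6$ in $\V(\Z G_0,R_0)$ whose non-zero partial augmentations are $2$ and $-1$.
\end{prop}

\begin{proof}
Let $f$ be $2$ on $A_0$, $-1$ on the other units of $R_0$, and $0$ elsewhere. For $p\in\{2,3\}$ and a fibre of the $p$-part of $R_0$, let $n_\pm$ count the units in the fibre with $\psi_p=\pm1$. Condition \eqref{eq:CW} says that $n_+\le2n_-$ and $n_-\le2n_+$. This is clear for the trivial character.

A non-trivial character of $\F_4[t]/(t^2)$ sends $a(1+bt)$ to $(-1)^{\Tr(a(v+wb))}$, where $(v,w)\ne(0,0)$ is fixed. For given $b$, the three values of $a$ give the exponents $0,1,1$, unless $v+wb=0$, when they give $0,0,0$. The exception occurs for at most one $b$. So $n_\pm\in\{2,4\}$.

In $\F_{27}$ the element $-1$ is a non-square. The kernel of a non-trivial character therefore has $n_+=n_-=4$. The other two fibres contain nine units each and have opposite values of $n_+-n_-$. The quadratic Gauss sum has absolute value $\sqrt{27}=\sqrt3\,|n_+-n_-|$, so $\{n_+,n_-\}=\{3,6\}$. Hence $(R_0,A_0,f)$ is a datum.

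The $A_0$-orbit of a non-trivial character of $R_0$ has length divisible by $3$ or by $13$. For a character $\lambda$, let $n_\pm$ and $n'_\pm$ be the counts for its kernels in the $2$-part and the $3$-part. Then $n'_+=n'_->0$, and the sum of $f$ over $\Ker\lambda$ is $(n_++n_-)n'_+>0$. Now apply Proposition~\ref{prop:sufficient}.
\end{proof}

For the rest of the section, $(R,A,f)$ is a negative datum of least possible size. Thus $|R||A|\le67\,392$. After translating $f$ by a unit we may assume that $f(1)<0$. By \eqref{eq:CW}, $|R|$ is not a prime power. The values of $f$ on $D=B/A$ sum to one. Hence $|D|\ge2$ and $\sigma\ge3$, and $\sigma\ge5$ if $|D|=2$. The letter $J$ denotes the radical of the ring under discussion.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item No fibre of $R_p$ meets $B_p$ in exactly one point. Consequently $R_p$ is not additively cyclic, and $|B_p|\ge p+2$.
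\item There is no non-zero ideal $I$ of $R$ with $B\cap(1+I)\subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise some fibre $\Phi$ has $\Phi\cap B_p=\{1\}$. Then $(R_{p'},A^{(p)},f(1,\cdot))$ is a smaller negative datum. Indeed, its sum is correct by Lemma~\ref{lem:parseval}, and its inequality for a fibre $\Phi'$ is that of $f$ for $\Phi\times\Phi'$.

In a cyclic group every point is a fibre, so $R_p$ is not cyclic. Moreover the character group of $R_p$ is the union of the proper subgroups $\{\lambda\mid\lambda(b)=\lambda(1)\}$ with $1\ne b\in B_p$. At least $p+1$ proper subgroups are needed to cover a $p$-group.

(2) Otherwise $f|_B$ factors through the image of $B$ in $R/I$. The kernel of this projection is the product of the groups $B_p\cap(1+I_p)$. Pulling back fibres shows that we obtain a smaller negative datum on $R/I$.
\end{proof}

\begin{lemma}
Exactly two primes divide $|R|$.
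\end{lemma}

\begin{proof}
Suppose there are at least three. One of them is at least $5$, so Lemmas~\ref{lem:parseval} and~\ref{lem:reduce} give $|A|\ge3\max_p|B_p|\ge21$. Hence $|R|\le3209$. Each prime divisor $p$ has $|R_p|\ge p^2$, and $|R_2|\ge8$ if $2$ occurs. This forces $|R|=8\cdot9\cdot25$ and $|A|\le37$.

The unit groups of rings of these orders allow only $|B_2|\in\{4,7\}$, $|B_3|\in\{6,8\}$ and $|B_5|\in\{8,10,12\}$. All three orders divide $|A|$, so $|B_2|=4$ and $|B_5|\ne10$.

If $|B_5|=12$, then $|A|=36$ and $|B_3|=6$. So $R_3$ is local with non-zero radical $J$, and $A$ contains the Sylow $3$-subgroup of $B$. In particular $A$ contains $1+J$, against Lemma~\ref{lem:reduce}(2).

If $|B_5|=8$, then $R_5$ is $\F_{25}$ or $\F_5\times\F_5$. In the first case $B_5$ contains $\F_5^\times$. In the second it contains $\F_5^\times\times1$, $1\times\F_5^\times$ or the diagonal. Either way, four points of $B_5$ lie on one affine line through $1$. One of the other five lines through $1$ misses the remaining four points, against Lemma~\ref{lem:reduce}(1).
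\end{proof}

Call the two primes $p$ and $q$, with $q$ odd. For $r\in\{p,q\}$ put $C_r=A\cap B_r$. Let $f_r$ be the function on $R_r$ obtained from $f$ by setting the other coordinate equal to $1$. Then $B_r/C_r\cong D$, and $f_r$ is constant on the cosets of $C_r$. It has total sum $|C_r|$ and a non-negative sum on each fibre, while $f_r(1)<0$. Furthermore
\begin{equation}\label{eq:size}
|R||A|=|R_p||B_p|\cdot|R_q||C_q|.
\end{equation}

\begin{lemma}\label{lem:facts}
For $r\in\{p,q\}$ the following hold.
\begin{enumerate}
\item[(a)] $\sigma\le|C_r|$, with equality only if $|C_r|$ is a power of $r$.
\item[(b)] No non-zero ideal $I$ of $R_r$ has $B_r\cap(1+I)\subseteq C_r$.
\item[(c)] $|B_r|\ge10$.
\item[(d)] $|R_r||B_r|\ge192$, with equality only if $R_r$ is local of order $16$ with residue field $\F_4$ and $B_r=R_r^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from Lemmas~\ref{lem:parseval}(2) and~\ref{lem:reduce}(2).

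As $|B_r|=|C_r||D|$, part (c) can only fail if $|C_r|=|D|=\sigma=3$. Then $f$ takes the values $1,1,-1$ on $D$, and every fibre sum of $f_r$ is $0$ or $3$. Suppose a fibre meets the three cosets of $C_r$ in $n_1,n_2,n_3$ points. Its translates under $B_r$ have the sums $n_1+n_2+n_3-2n_i$. These have the same parity, so they are equal, and $n_1=n_2=n_3\in\{0,3\}$. Thus every character is constant on $B_r$, which is absurd.

By (c) and Lemma~\ref{lem:reduce}(1), either $|R_r|=16$ or $|R_r|\ge25$. A ring of order $16$ with at least ten units is $\F_{16}$, or is local with residue field $\F_4$ and has twelve units. This gives (d).
\end{proof}

The cases of order $25$ and $49$ in the next lemma overlap with the analysis of groups of rank two in \cite[Section 3]{MR2}. We give direct arguments.

\begin{lemma}\label{lem:odd}
We have $R_q=\F_{27}$.
\end{lemma}

\begin{proof}
The letters (a)--(d) refer to Lemma~\ref{lem:facts}. By \eqref{eq:size} and (d), $|R_q||C_q|\le351$. Since $|C_q|\ge3$, this leaves $|R_q|\in\{25,27,49,81\}$.

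\emph{Order $25$ or $49$.}
Here $R_q$ is a plane over $\F_q$. Summing $f_q$ over the $q+1$ lines through $1$ gives $|C_q|+qf_q(1)\ge0$, so $|C_q|\ge q$. If $q$ divided $|C_q|$, then $R_q$ would be local and $1+J\subseteq C_q$, against (b). This excludes $q=7$, where $|C_q|\le7$, and it excludes $\F_5[t]/(t^2)$.

No line through $1$ can have all its units in $C_q$, because $f_q$ is negative there. In $\F_5\times\F_5$ we would have $|C_q|=8$, and $C_q$ would contain $\F_5^\times\times1$, $1\times\F_5^\times$ or the diagonal. So $R_q=\F_{25}$ and $\F_5^\times\not\subseteq C_q$, whence $|C_q|=6$.

Thus on $\F_{25}^\times$ the function $f_q$ is the norm followed by a function $\varphi\colon\F_5^\times\to\Z$ with sum one. If $w$ has norm $s$, the lines $w\F_5$ and $w(1+\F_5\sqrt2)$ give
$$\varphi(s)+\varphi(-s)\ge0,\qquad\varphi(s)+2\varphi(-s)+2\varphi(-2s)\ge0.$$
After rescaling the argument we can write
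$$(\varphi(1),\varphi(-1),\varphi(-2),\varphi(2))=(a,-a,b,1-b).$$
The second family of inequalities becomes $a\le2b\le a+2$ and $-1\le2a+b\le2$. Hence $a=0$ and $b\in\{0,1\}$. So $\varphi\ge0$, a contradiction.

\emph{Order $81$.}
Here $|C_q|\le4$, so $\sigma=3$ and $|D|\ge3$. By (c), $|B_p|=|C_p||D|\ge12$. Also $|R_p||B_p|<278$ by \eqref{eq:size}. Hence $|R_p|=16$ and $|B_p|\in\{12,15\}$. By (a), $|C_p|\ne3$, so $|D|=3$. If $|B_p|=12$, then $C_p=1+J$, against (b). So $|B_p|=15$, while $|C_q|=4$ by (c). The size is then $240\cdot324>67\,392$.

It remains to consider order $27$. By (c) the ring has at least ten units. Apart from $\F_{27}$ this leaves three types, and in each of them $B_q=R_q^\times$.

\emph{The ring $\F_3\times L$, with $L$ local of order $9$ and not a field.}
There are twelve units, and $|C_q|\in\{3,4,6\}$. So $C_q$ contains $1+J$ or $\{\pm1\}\times1$. Both contradict (b).

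\emph{The ring $\F_3\times\F_9$.}
Here $|C_q|\in\{4,8\}$, so $(1,-1)\in C_q$. On units, $f_q(x,y)$ therefore depends only on $x$ and the line $\F_3y$. Let $s_\pm$ be the sum of $f_q(\pm1,\cdot)$ over the four lines. Then $s_++s_-=|C_q|/2$, and the fibres $x=\pm1$ give $s_\pm\ge0$.

The fibre $y\in\F_3$ gives $f_q(-1,1)\ge-f_q(1,1)\ge1$. Choose a linear form $\rho\colon\F_9\to\F_3$ with kernel $\F_3$. The fibre $x+\rho(y)=1$ gives
$$2f_q(1,1)+s_--f_q(-1,1)\ge0.$$
So $s_-\ge3$ and $|C_q|=8$. By (b), $C_q\ne1\times\F_9^\times$, so $C_q$ has an element with first coordinate $-1$. But then $s_+=s_-=2$, a contradiction.

\emph{A local ring with residue field $\F_3$.}
Here $B_q=\pm(1+J)$ has order $18$, and $|C_q|\in\{3,6\}$ by (b). Let $w=1+t\in C_q$ have order three. By (b), $|tR_q|\ne3$. Hence $J=tR_q$ and $t^2\ne0=t^3$. From $w^3=1$ we get $3t=0$, so $J=\F_3t\oplus\F_3t^2$.

For $j\in\Z/3$ let $a_j$ be the value of $f_q$ on
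$$(1+jt^2)\langle w\rangle=\{1+jt^2,\ 1+t+jt^2,\ 1+2t+(j+1)t^2\},$$
and let $b_j$ be its value on the negative of this set. The sums of $f_q$ over the sets $E_j^\pm=\pm(1+jt^2+\F_3t)$ are
$$\alpha_j=2a_j+a_{j-1},\qquad\beta_j=2b_j+b_{j-1}.$$
If the additive group $R_q/\F_3t$ is cyclic, each $E_j^\pm$ is a fibre. Otherwise it is a plane over $\F_3$, and the line through the images of $E_i^+$ and $E_j^-$ has its third point in $J/\F_3t$. In both cases
$$\alpha_i+\beta_j\ge0\qquad\text{for all }i,j.$$

The fibres $\pm1+J$ give $\sum a_j\ge0$ and $\sum b_j\ge0$. If $|C_q|=6$, then $a_j=b_j$ and $\sum a_j=1$. If $|C_q|=3$, we may interchange $a$ and $b$ to get $\sum a_j=1$ and $\sum b_j=0$, so that some $\beta_j\le0$. Either way, all $\alpha_i\ge0$.

If some $a_j<0$, then $a_{j-1}\ge-2a_j$ and $a_{j+1}\ge1$, so that $\sum a_j\ge2$. Hence the $a_j$ are $1,0,0$ in some order, and some $\alpha_i$ is zero. For $|C_q|=3$ this forces all $\beta_j\ge0$. Then all $\beta_j$ vanish, and so do all $b_j$. In both cases $f_q\ge0$, a contradiction.
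\end{proof}

\begin{prop}\label{prop:minimal}
The least size of a negative datum is $67\,392$, and every negative datum of this size has $(R,A)\cong(R_0,A_0)$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:odd} gives $B_q=\F_{27}^\times$, $|C_q|=13$ and $|D|=2$. By \eqref{eq:size} and Lemma~\ref{lem:facts}(d), the size is $192\cdot351=67\,392$, and $R_p=R_2$ is local of order $16$ with residue field $\F_4$. Moreover $|C_2|=6$, so $\sigma=5$ and $f_2$ takes the values $2$ and $-1$ on the units.

Suppose that $2\ne0$ in $R_2$. Then $J=2R_2$ and the additive group is $(\Z/4)^2$. Parseval's identity gives $\sum_\lambda|\widehat{f_2}(\lambda)|^2=16\cdot30$. As $C_2$ contains the cube roots of unity, $f_2$ has sum $2$ on each non-zero coset of $J$. So the four characters of $R_2/J$ contribute $36+3\cdot4$. The twelve characters of order four contribute $432$, and each contributes at most $36$. Each of them therefore has a fibre with sum $6$. Such a fibre has four points, and an even number of them are units. Its sum is thus $8$ or at most $5$, a contradiction.

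Hence $R_2\cong\F_4[t]/(t^2)$. The automorphisms $t\mapsto at$ with $a\in\F_4^\times$ permute the three subgroups of index two in $R_2^\times$ transitively. So we may assume that $C_2=\Ker\psi_2$. Now $A$ has index two in $B$, contains $\Ker\psi_2\times\Ker\psi_3$ and projects onto both factors. Therefore $A=A_0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The unit of Proposition~\ref{prop:example} has a negative partial augmentation, so it is not rationally conjugate to a group element.

Conversely, let $G$ be a metabelian group of order at most $67\,392$ for which Sehgal's Problem has a negative answer. By Propositions~\ref{prop:necessary} and~\ref{prop:minimal}, $G$ is an extension of the $A_0$-module $R_0$ by $A_0$. Take $a=(x,y)\in A_0$ with $x$ of order $3$ and $y$ of order $13$. Then $a-1$ is a unit of $R_0$. It also annihilates $H^2(A_0,R_0)$, because $a$ is central in $A_0$. So this cohomology group vanishes, the extension splits, and $G\cong G_0$.
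\end{proof}

\end{document}
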